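\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\begin{document}
\title{Lie's Third Theorem for diassociative loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Baker-Campbell-Hausdorff formula, binary Lie algebras, diassociative loops, Lie's Third Theorem}
\subjclass[2020]{17D10, 20N05, 22A30}

\begin{abstract}
Malcev showed in 1955 that the Baker-Campbell-Hausdorff series turns every finite-dimensional binary Lie algebra into a local diassociative loop. We determine, over the real and over the complex numbers, exactly when this local loop belongs to a global analytic loop. The answer is an explicit polynomial identity for the Jacobian. The algebras that satisfy it form a category equivalent to that of simply connected analytic diassociative loops. The proof starts from a closed formula for the generating function of the Sabinin brackets. Kerdman's theorem on global Moufang loops is a special case.
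\end{abstract}
\maketitle

\section{Introduction}
Lie's Third Theorem has a local half and a global half. The Baker-Campbell-Hausdorff series
\[
x*y=x+y+\tfrac12[x,y]+\tfrac1{12}[x,[x,y]]-\tfrac1{12}[y,[x,y]]+\cdots
\]
makes a neighbourhood of $0$ in a finite-dimensional Lie algebra into a local group, and this local group is always a piece of a Lie group.

Only two variables occur in the series. It therefore makes sense in any \emph{binary Lie algebra}, that is, an algebra in which every two elements generate a Lie algebra. Malcev \cite{Ma55} founded non-associative Lie theory by showing that in this way one obtains precisely the local analytic \emph{diassociative} loops, in which every two elements generate a group. The local half of the theorem has since been extended to arbitrary loops by Sabinin and Mikheev \cite{SM87}, and the corresponding series has been studied by Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS17}. The global half has no such extension \cite{HS90,MPS14}. It does hold for Malcev algebras: Kuzmin \cite{Ku71} proved that their local loops are Moufang, Kerdman \cite{Ke79} constructed the global loops, and Nagy \cite{Na93} proved uniqueness.

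Here we settle the global question for all binary Lie algebras. Let $B$ be a finite-dimensional binary Lie algebra over $\F=\R$ or $\C$, and write
\[
J_x(u,v):=J(x,u,v):=[x,[u,v]]+[u,[v,x]]+[v,[x,u]].
\]
Each $x$ acts on bilinear maps $b$ by two commuting operators,
\[
(A_xb)(u,v):=[x,b(u,v)],\qquad (C_xb)(u,v):=b([x,u],v).
\]
Call an $\F$-linear map $\alpha\colon B\to\C$ an \emph{exponential character} if $\alpha([B,B])=0$ and $\alpha(B)\cap i\R=0$. Over $\C$ this leaves only $\alpha=0$. Our main result (Theorem~\ref{thm:main}) is that \emph{$B$ is the tangent algebra of a global analytic diassociative loop if and only if
\begin{equation}\label{eq:crit}
\prod_{j=1}^r\bigl(C_x-\alpha_j(x)\bigr)\prod_{k\in K}\bigl(A_x-kC_x\bigr)\,J_x=0\qquad\text{for all }x\in B,
\end{equation}
for some exponential characters $\alpha_1,\dots,\alpha_r$, not necessarily distinct, and some finite set $K\subset\Z\setminus\{0,1,2\}$.} Roughly, for an imaginary eigenvalue $\lambda\ne0$ of $\ad x$, the map $J_x$ may send two vectors of weight $\lambda$ only to the weights $k\lambda$ with $k\neq0,1,2$ an integer. Lie algebras are defined by $J_x=0$ and Malcev algebras by $(A_x+C_x)J_x=0$, so these are the first two instances of (\ref{eq:crit}). Every admissible $k$ does occur (Example~\ref{ex:family}). Homomorphisms integrate too (Corollary~\ref{cor:equiv}).

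The starting point is the vector field of the Magnus expansion used in \cite{MPS17}. For binary Lie algebras the brackets of these fields can be computed in closed form (Proposition~\ref{prop:torsion}). The result is a meromorphic function of $x$, and (\ref{eq:crit}) says that it has no poles on $B$. The substance of the theorem is the converse. We show that no derivative of this function has a pole on $B$ either, and then we reach the elements of the loop that are not exponentials by means of Hartogs' theorems.

The structure of binary Lie algebras has been worked out by Grishkov \cite{Gr81a,Gr81b}, who also studied the algebraic ones \cite{Gr91}. As far as we recall, the existence of binary Lie algebras without a global loop is due to him too, and we claim no novelty for it. We know of no earlier criterion. Our proof does not use this structure theory, but it uses classical Lie theory freely and borrows three ideas from it: the adjunction of a semisimple derivation (Malcev splitting), Cartan's description of a parallelism by its structure functions, and the treatment of the centre in the proof of Lie's Third Theorem by Cartan and van Est \cite{vE88}.

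\subsection{Notation.}
All algebras are finite-dimensional, and ``analytic'' means holomorphic when $\F=\C$. We put $V:=B\otimes_\F\C$ and extend all multilinear maps to $V$. Identity (\ref{eq:crit}) is read in $V$, and if it holds for $x\in B$ then it holds for $x\in V$. We write $Z:=\{z\in V\mid[z,V]=0\}$, $\bar V:=V/Z$ and
\[
\cR:=2\pi i\Z\setminus\{0\}.
\]
Simply connected spaces are understood to be connected.

\section{Fundamentals}

\subsection{Weights in binary Lie algebras.}
Fix $x\in V$, put $D:=\ad x$ and let $V_\lambda$ be the generalized eigenspaces of $D$. The map $J_x$ measures the failure of $D$ to be a derivation:
\begin{equation}\label{eq:der}
J_x(u,\cdot)=[D,\ad u]-\ad(Du).
\end{equation}
Linearizing $J(x,u,[x,u])=0$, first in $u$ and then in $x$, we get
\begin{align}
J_x(Du,v)&=J_x(u,Dv),\label{eq:bal}\\
J(y,Du,v)-J(y,u,Dv)&=J_x(u,[y,v])+J_x(v,[y,u]).\label{eq:lin}
\end{align}

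\begin{lemma}\label{lem:weights}
\textup{(a)} If $\lambda\ne\mu$ then $J_x(V_\lambda,V_\mu)=0$ and $[V_\lambda,V_\mu]\subseteq V_{\lambda+\mu}$.

\textup{(b)} If $\lambda\neq0$ then $J_x([V_\lambda,V_{-\lambda}],V)=0$.
\end{lemma}
\begin{proof}
For $\lambda\ne\mu$ the operator $D\otimes1-1\otimes D$ is invertible on $V_\lambda\otimes V_\mu$, so (a) follows from (\ref{eq:bal}) and (\ref{eq:der}). Let $z\in V_0$, $w\in V_\lambda$ and $w'\in V_{-\lambda}$. For $(y,u,v)=(z,w,w')$ the right-hand side of (\ref{eq:lin}) vanishes by (a), whence $J(V_0,V_\lambda,V_{-\lambda})=0$. Now $(y,u,v)=(w,z,w')$ gives $J_x(z,[w,w'])=0$. Since $[w,w']\in V_0$, this and (a) imply (b).
\end{proof}

The polynomial $\chi(x,\lambda):=\det(\lambda-\ad x)$ on $V\times\C$ is homogeneous. We take its irreducible factors to be monic in $\lambda$.

\begin{lemma}\label{lem:roots}
If an irreducible factor $p$ of $\chi$ has no zero in $B\times(i\R\setminus\{0\})$, then $p=\lambda-\alpha(x)$ for an exponential character $\alpha$.
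\end{lemma}
\begin{proof}
Over $\C$ homogeneity gives $p=\lambda$. Let $\F=\R$ and let $\g$ be the complexification of a Lie algebra $\g_\R$ generated by two elements of $B$. The largest $\ad\g$-stable subspace $M\subseteq V$ with $J(\g,\g,M)=0$ is a Lie module over $\g$. For $x\in\g$, let $\Gamma_x$ be the additive group generated by the eigenvalues of $x$ on $\g\oplus M$. The sum $M'$ of all $V_\mu$ with $\mu\notin\Gamma_x$ is $\ad\g$-stable by Lemma~\ref{lem:weights}(a), and (\ref{eq:lin}) gives $J(\g,\g,M')=0$. Hence $M'\subseteq M$, which forces $M'=0$. Thus all roots of $p(x,\cdot)$ lie in $\Gamma_x$.

The countable set $\Gamma_x$ does not change if we apply an inner automorphism to $x$ or add to it an element of $[\g,\operatorname{rad}\g]$. By continuity, neither does $p(x,\cdot)$. So $p$ descends to an invariant polynomial on the reductive algebra $\g/[\g,\operatorname{rad}\g]$. On a Cartan subalgebra $\mathfrak h$ of the latter, the zeros of $p$ lie in countably many hyperplanes, so that $p=\prod_l(\lambda-\beta_l)$ with $\beta_l\in\mathfrak h^*$.

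In a maximal compactly embedded subalgebra of a Levi factor of $\g_\R$, choose $x$ with a non-zero component in each simple ideal of the complexified Levi factor. Then $\Gamma_x\subset i\R$, so all roots of $p(x,\cdot)$ are zero. After conjugating $x$ into $\mathfrak h$, we see that the $\beta_l$ vanish on its Weyl orbit, which spans the semisimple part of $\mathfrak h$. Hence the $\beta_l$ extend to linear forms on $\g$ that vanish on $[\g,\g]$, and by invariance $p=\prod_l(\lambda-\beta_l)$ on all of $\g$.

Near a generic point of $B$, a root of $p(x,\cdot)$ is thus an analytic function that is affine on each line. Being homogeneous, it is linear. Therefore $p=\lambda-\alpha(x)$, and $\alpha$ vanishes on all commutators.
\end{proof}

\subsection{The local loop and its torsion.}
Two elements of $V$ always lie in a Lie algebra, so the classical formulas for $x*y$ apply. Consider the $V$-valued $1$-form $\omega$ and the meromorphic vector fields $\xi_u$ on $V$ given by
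\[
\omega_x:=\frac{1-e^{-\ad x}}{\ad x},\qquad \xi_u(x):=\omega_x^{-1}u .
\]
The local flow of $\xi_u$ is $x\mapsto x*tu$. We call $x$ \emph{regular} if $\omega_x$ is invertible, that is, if $\ad x$ has no eigenvalue in $\cR$. The \emph{torsion} is the meromorphic function $x\mapsto T_x$ defined by
\[
[\xi_u,\xi_v]=\xi_{T(u,v)},\qquad\text{or equivalently}\qquad d\omega(\xi_u,\xi_v)=-T(u,v).
\]
(In the notation of \cite{MPS17}, $\omega_x$ is $\tau^{\exp_l(x)}$ and $-T_x(u,v)$ is the generating function $\sum_n\langle x^n;u,v\rangle/n!$ of the Sabinin brackets. We shall not need this.) The Jacobi identity for vector fields reads
\begin{equation}\label{eq:bianchi}
\sum_{\text{cyclic}}\bigl(\xi_wT(u,v)+T(w,T(u,v))\bigr)=0 .
\end{equation}

Put $\Ad(x):=e^{\ad x}$, $\iota(x):=-x$ and $F^\iota:=F\circ\iota$. Then
\begin{equation}\label{eq:Ad}
\iota^*\omega=-\Ad\,\omega,\qquad 2(\xi_u\Ad)v=\Ad T(u,v)+T^\iota(\Ad u,\Ad v).
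\end{equation}
The first formula is immediate. The second is its exterior derivative, once we note that $(\xi_u\Ad)v$ is skew in $u$ and $v$ because $\Ad(x*tu)u=\Ad(x)u$.

\subsection{Three facts about holomorphic functions.}
Let $Y$ be a hypersurface in a connected complex manifold $W$.
\begin{enumerate}
\item[(H1)] A holomorphic function on $W\setminus Y$ that extends near some point of each irreducible component of $Y$ extends to $W$.
\item[(H2)] Let $U\subseteq\C^n$ be a convex open neighbourhood of $0$ and $f$ a holomorphic germ at $0$. If the restriction of $f$ to each complex line through $0$ extends holomorphically to the part of that line in $U$, then $f$ extends to $U$.
\item[(H3)] Consider a family of power series in $y\in\C^n$ whose coefficients are holomorphic on $W$. If all of them converge locally uniformly on one neighbourhood of $(W\setminus Y)\times\{0\}$, then all of them do so on one neighbourhood of $W\times\{0\}$.
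\end{enumerate}
These are classical. For (H1), the negative Laurent coefficients along the smooth part of $Y$ vanish by the identity theorem, and what remains has codimension at least two. Fact (H2) is Hartogs' lemma \cite[\S2.2]{Ho90}, applied to $(t,v)\mapsto f(tv)$ along a chain of discs in $t$. Fact (H3) follows from the Cauchy estimates and the maximum principle.

\section{The poles of the torsion}

\subsection{A closed formula.}
Set
\[
N(a,c):=\int_0^1e^{-(1-t)a}(1-e^{-tc})^2\,dt,\qquad \Phi(a,c):=\frac{N(a,c)}{(1-e^{-c})^2}.
\]
The function $\Phi$ is holomorphic for $c\notin\cR$.

\begin{proposition}\label{prop:torsion}
For regular $x$ we have $T_x=[\,\cdot,\cdot\,]-\Phi(A_x,C_x)J_x$.
\end{proposition}
\begin{proof}
The form $\omega^t:=\int_0^te^{-s\ad x}ds$ satisfies $\dot\omega^t=dx-[x,\omega^t]$. Differentiating $\Theta^t(u,v):=d\omega^t(u,v)+[\omega^tu,\omega^tv]$ in $t$, we find
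\[
\dot\Theta^t(u,v)=-[x,\Theta^t(u,v)]+J_x(\omega^tu,\omega^tv),\qquad\Theta^0=0 .
\]
By (\ref{eq:bal}), the last summand is $\bigl((1-e^{-tC_x})/C_x\bigr)^2J_x$ evaluated at $(u,v)$. Solve this linear equation and evaluate $\Theta^1$ at $(\xi_u,\xi_v)$, using (\ref{eq:bal}) again.
\end{proof}

The integers in (\ref{eq:crit}) come from two elementary computations. First,
\begin{equation}\label{eq:zeros}
N(a,2\pi i)=\frac{-8\pi^2(1-e^{-a})}{a(a-2\pi i)(a-4\pi i)} .
\end{equation}
Second, for $k\in\Z\setminus\{0,1,2\}$ and $q=e^{-c}$,
\[
cN(kc,c)=\frac{1-q^k}{k}-2\,\frac{q-q^k}{k-1}+\frac{q^2-q^k}{k-2}.
\]
The left-hand side is $O(c^3)$, so this Laurent polynomial is divisible by $(1-q)^2$. Hence there is a Laurent polynomial $\varphi_k$ with
\begin{equation}\label{eq:laurent}
c\,\Phi(kc,c)=\varphi_k(e^{-c}).
\end{equation}

\subsection{The obstruction.}
\begin{proposition}\label{prop:necessary}
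The tangent algebra $B$ of an analytic diassociative loop $Q$ satisfies an identity of the form \textup{(\ref{eq:crit})}.
\end{proposition}
\begin{proof}
The analytic map $\exp\colon B\to Q$ is defined everywhere, by $\exp x=(\exp(x/n))^n$ for large $n$, and near $0$ it carries $*$ to the product of $Q$ \cite{Ma55}. Left translations provide a global analytic frame on $Q$, and its structure function composed with $\exp$ equals $T$ near $0$. Hence the meromorphic function $T$ is holomorphic near $B$.

Let $p$ be an irreducible factor of $\chi$ that is not $\lambda-\alpha(x)$ for an exponential character $\alpha$. By Lemma~\ref{lem:roots}, $p(x_0,2\pi i)=0$ for some $x_0\in B$. Take $x\in V$ near $x_0$ with $p(x,2\pi i)=0$, and let $b$ be the restriction of $J_x$ to $V_{2\pi i}\times V$. In the finite-dimensional ring $\C[A,C]/\operatorname{Ann}(b)$ the element $C-2\pi i$ is nilpotent. Since $T_{tx}$ is holomorphic at $t=1$, we have
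\[
N(tA,tC)=(1-e^{-tC})^2h(t)
\]
for a power series $h$ in $t-1$ over this ring. Substituting $t=2\pi i/C$ gives $N(2\pi iA/C,2\pi i)=0$. By (\ref{eq:zeros}), the minimal polynomial of $A/C$ has simple roots, all in $\Z\setminus\{0,1,2\}$. For each such root $k$, the number $2\pi ik$ is an eigenvalue of $\ad x$, so $k$ lies in a finite set $K$ independent of $x$.

By homogeneity, $\prod_{k\in K}(A_x-kC_x)J_x$ vanishes on $V_\lambda\times V$ for all zeros $(x,\lambda)$ of $p$ near $(x_0,2\pi i)$. The pairs $(x,\lambda)$ for which $\lambda$ is a simple root of $p$, and not a root of another factor, form a connected manifold, dense in $\{p=0\}$. On it the projection onto $V_\lambda$ is holomorphic, so the vanishing holds for all these pairs. Now take one $K$ for all $p$, and let $\lambda-\alpha_j(x)$ be the remaining factors of $\chi$, with their multiplicities. For generic $x$, the left-hand side of (\ref{eq:crit}) vanishes on every $V_\lambda\times V$. Hence it vanishes identically.
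\end{proof}

\subsection{The derivatives of the torsion.}
From now until Theorem~\ref{thm:main} we assume (\ref{eq:crit}). We may discard each $\alpha_j$ for which $\lambda-\alpha_j(x)$ does not divide $\chi$, since $C_x-\alpha_j(x)$ is then generically invertible. The others factor through the projection
\[
\ell\colon V\to V/([V,V]+Z).
\]
If $\F=\C$, put $\|x\|:=0$. If $\F=\R$, each $\alpha_j(B)$ is at a positive distance from $\cR$, and we put $\|x\|:=c_0\max_j|\alpha_j(\operatorname{Im}x)|$ with $c_0$ so large that $\|x\|<1$ implies $\alpha_j(x)\notin\cR$ for all $j$. This real seminorm depends only on $\ell(x)$, and we also write it as $\|\ell(x)\|$. The sets
\[
\Omega:=\{x\in V\mid\|x\|<1\},\qquad\Omega':=\{x\in V\mid\|x\|<1/2\}
\]
are open and convex, and contain $B$.

Fix $x\in\Omega$. For $y$ near $x$ and an eigenvalue $\mu$ of $\ad x$, let $V_\mu(y)$ be the sum of the generalized eigenspaces of $\ad y$ whose eigenvalues are close to $\mu$. Let $S(y)$ be the operator equal to $\mu$ on each $V_\mu(y)$. It depends holomorphically on $y$.

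\begin{lemma}\label{lem:split}
For $y$ near $x$, $\lambda\in\cR$ and $u\in V_\lambda(y)$ there is a decomposition $\ad u=\rho(u)+\sum_{k\in K}\rho_k(u)$, linear in $u$ and holomorphic in $y$, such that
\begin{equation}\label{eq:rel}
[E,\rho(u)]=\rho(Eu),\qquad E\rho_k(u)=k\rho_k(Eu),\qquad\rho_k(u)E=\rho_k(Eu)
\end{equation}
both for $E=\ad y$ and for $E=S(y)$.
\end{lemma}
\begin{proof}
On $V_\lambda(y)$ the operators $D=\ad y$ and $D-\alpha_j(y)$ are invertible. So the restriction of $J_y$ to $V_\lambda(y)\times V$ is killed by $\prod_k(A_yC_y^{-1}-k)$, and it splits as $\sum_kb_k$ with $A_yb_k=kC_yb_k$. Each $b_k$ inherits property (\ref{eq:bal}). Put $\rho_k(u):=b_k(D^{-1}u,\cdot)/(k-2)$. The last two relations for $E=D$ are clear. They give $[D,\rho_k(u)]-\rho_k(Du)=b_k(u,\cdot)$, and the first relation follows from (\ref{eq:der}). For $y$ close enough to $x$, these relations show that $\rho(u)$ maps $V_\mu(y)$ to $V_{\lambda+\mu}(y)$, while $\rho_k(u)$ maps $V_\lambda(y)$ to $V_{k\lambda}(y)$ and kills the other summands. This is (\ref{eq:rel}) for $E=S(y)$.
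\end{proof}

For any $E\in\End(V)$ with no eigenvalue in $\cR$, define linear maps $V\to\End(V)$ by
\[
J_E(u):=[E,\ad u]-\ad(Eu),\qquad\theta_E:=\Phi(A,C)J_E,
\]
where $A$ multiplies the value by $E$ on the left and $C$ applies $E$ to the argument. Then $\theta_E$ is holomorphic in $E$, and $T_y(u,\cdot)=\ad u-\theta_{\ad y}(u)$. If $E$ preserves $V_\lambda(y)$ and satisfies (\ref{eq:rel}), then $J_E(u)=\sum_k(k-2)\rho_k(Eu)$ on $V_\lambda(y)$, and (\ref{eq:laurent}) gives
\begin{equation}\label{eq:periodic}
\theta_E(u)=\sum_{k\in K}(k-2)\,\rho_k\bigl(\varphi_k(e^{-E})u\bigr)\qquad(u\in V_\lambda(y),\ \lambda\in\cR).
\end{equation}
For $E=\ad y$ the right-hand side has no poles, and neither has $\Phi(A,C)$ on the summands $V_\mu(y)$ with $\mu\notin\cR$. Therefore \emph{$T$ is holomorphic on $\Omega$}.

The fields $\xi_u$ do have poles on $\Omega$, so it is not clear that the derivatives of $T$ along them have none. To prove it we use the periodicity of (\ref{eq:periodic}) in $E$.

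\begin{lemma}\label{lem:key}
Let $x\in\Omega$ and $w\in\bigoplus_{\lambda\in\cR}V_\lambda(x)$, and let $\g$ be the Lie algebra generated by $x$ and $w$. For each $m$, the restriction of $\xi_w^mT(w,\cdot)$ to the regular points of $\g$ extends holomorphically to a neighbourhood of $x$ in $\g$.
\end{lemma}
\begin{proof}
The algebra $\g$ is generated by $x$ and the weight components of $w$. Hence its decomposition under $\ad x$ has the form
\[
\g=\bigoplus_{\lambda\in2\pi i\Z}\g_\lambda,\qquad\g_0=\C x+\sum_{\lambda\ne0}[\g_\lambda,\g_{-\lambda}].
\]
Let $s$ be the derivation equal to $\lambda$ on $\g_\lambda$, and put $\hat\g:=\g\rtimes\C s$. Extend $\ad\colon\g\to\End(V)$ to a linear map $\sigma$ on $\hat\g$ by $\sigma(s):=S(x)$. By the inverse function theorem, each $y\in\g$ near $x$ is uniquely $g(x+y_0)$, where $y_0\in\g_0$ is small and $g=e^{\ad v}\in\operatorname{Aut}(\hat\g)$ with $v\in\bigoplus_{\lambda\ne0}\g_\lambda$ small. Note that $g\g_\lambda\subseteq V_\lambda(y)$.

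\emph{Step 1: $S(y)=S(gx)$, and this operator commutes with $\ad u$ for $u\in g\g_0$.} Lemma~\ref{lem:weights}(b), applied to $gx$, gives $J_{gx}(u,\cdot)=0$, that is, $[\ad gx,\ad u]=\ad[gx,u]$. As $\ad gx$ is nilpotent on $g\g_0$, the operator $\ad u$ preserves each generalized eigenspace of $\ad gx$. Taking $u=y$ we obtain $V_\mu(y)=V_\mu(gx)$.

\emph{Step 2: $S(gx)=\sigma(gs)$.} Put $g_t:=e^{t\ad v}$, $D:=\ad(g_tx)$ and $S:=S(g_tx)$, and write $v=\sum v_\lambda$ with $v_\lambda\in g_t\g_\lambda$. The derivative $\dot S$ has zero diagonal blocks with respect to the $V_\mu(g_tx)$, and it is the only such operator with
\[
[D,\dot S]=[S,\dot D]=-\sum_\lambda[S,\ad(Dv_\lambda)].
\]
The term with $\lambda=0$ vanishes by Step 1. For $\lambda\neq0$, relations (\ref{eq:rel}) give
\[
[S,\ad(Dv_\lambda)]=\lambda\Bigl(\rho(Dv_\lambda)+\sum_k(k-1)\rho_k(Dv_\lambda)\Bigr)=[D,\lambda\ad v_\lambda],
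\]
and $\ad v_\lambda$ has zero diagonal blocks because $1\notin K$. So $\dot S=-\sum_\lambda\lambda\ad v_\lambda=\sigma([v,g_ts])$, which is the derivative of $\sigma(g_ts)$. The two sides agree at $t=0$.

\emph{Step 3: with $D=\ad y$, $S=S(y)$ and $y$ regular, $\theta_D=\theta_{D-S}$ on $\g$.} On $g\g_\lambda$ with $\lambda\ne0$ this follows from (\ref{eq:periodic}), since (\ref{eq:rel}) is linear in $E$ and $e^\lambda=1$. Let $u\in g\g_0$. Then $Su=0$ and, by Step 1, $J_{D-S}(u)=J_D(u)$. The operator $J_D(u)$ commutes with $S$ by Step 1, and it kills $V_\mu(y)$ for $\mu\neq0$ by Lemma~\ref{lem:weights}(a). Hence $SJ_D(u)=0$. So on $g\g_0$ neither $J_E$ nor the action of $A$ and $C$ on it changes when $D$ is replaced by $D-S$.

Now put $\hat y:=y-gs$, a holomorphic function of $y$. The three steps show that
\[
T_y(w,\cdot)=\ad w-\theta_{\sigma(\hat y)}(w).
\]
The element $\hat y$ is near $x-s$, and both $\sigma(x-s)$ and $\ad_{\hat\g}(x-s)$ are nilpotent. Therefore $z\mapsto\theta_{\sigma(z)}(w)$ and the field $\xi_w$ of the Lie algebra $\hat\g$ are holomorphic near $x-s$. In the simply connected group of $\hat\g$ the element $\exp s$ is central, and $[y,gs]=0$, so $\exp\hat y=\exp y\exp(-s)$. Thus $y\mapsto\hat y$ carries the field $\xi_w$ of $\g$ to that of $\hat\g$, and the lemma follows.
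\end{proof}

\begin{proposition}\label{prop:regular}
All the derivatives $\xi_{w_1}\cdots\xi_{w_m}T$ are holomorphic on $\Omega$.
\end{proposition}
\begin{proof}
We use induction on $m$, the case $m=0$ being known. Fix $x\in\Omega$ and let $\kappa(w_1,\dots,w_m;u,v)$ be the polar part at $t=1$ of
\[
t\mapsto\bigl(\xi_{w_1}\cdots\xi_{w_m}T(u,v)\bigr)(tx).
\]
No line through $0$ consists of non-regular points, so it suffices to show that $\kappa=0$ for all $x$.

By induction, terms built from derivatives of order less than $m$ are holomorphic. Hence $\kappa$ is symmetric in the $w_i$ and, by (\ref{eq:bianchi}), its cyclic sum over $w_m,u,v$ vanishes. In other words, $w\mapsto\kappa(w,\dots,w;\cdot,\cdot)$ is a closed polynomial $2$-form on $V$, and it determines $\kappa$.

Write $V=V'\oplus V''$, where $V'$ is the sum of the $V_\lambda(x)$ with $\lambda\in\cR$ and $V''$ is the sum of the others. The field $\xi_{\omega w}$ is the constant field $w$, so it preserves holomorphic functions, and $\omega_{tx}$ is invertible on $V''$ near $t=1$. Therefore $\kappa$ vanishes if some $w_i$ is in $V''$. Let $\mathcal E$ be the vector field whose value at $w$ is the $V'$-component $w'$ of $w$. The contraction of our $2$-form with $\mathcal E$ is $\kappa(w',\dots,w';w',\cdot)$, which is zero by Lemma~\ref{lem:key}. By Cartan's formula, its Lie derivative along $\mathcal E$ is zero. But the form is a sum of eigenvectors of this Lie derivative with eigenvalues $m$, $m+1$ and $m+2$. Hence it vanishes.
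\end{proof}

Let $\cF$ be the algebra of holomorphic functions on $\Omega$ generated by the coordinates of $\ell$, $\Ad^{\pm1}$, $\xi_{w_1}\cdots\xi_{w_m}T$ and $(\xi_{w_1}\cdots\xi_{w_m}T)^\iota$ for $m\ge0$. By (\ref{eq:Ad}), it is stable under $\iota$ and under all the $\xi_u$. Its elements are invariant under translations by $Z$. For $F\in\cF$ set
\begin{equation}\label{eq:taylor}
F(x;y):=\sum_{m\ge0}\frac1{m!}(\xi_y^mF)(x).
\end{equation}
For regular $x$ and small $y$ this is $F$ composed with the flow of $\xi_y$. By (H3), these series converge on a neighbourhood of $\Omega\times\{0\}$.

\section{A non-associative Lie's Third Theorem}

\subsection{Analytic continuation on Lie groups.}
The exponential map is rarely surjective, and we must continue $\cF$ beyond its image. We first do so inside the groups generated by two elements.

Let $G$ be a simply connected complex Lie group with Lie algebra $\g$, let $\ell$ be a holomorphic homomorphism from $G$ to a vector space, and let $U$ be a convex open neighbourhood of $0$ in that space. A subscript $U$ will denote the preimage of $U$ in a group or in its Lie algebra. A \emph{lift} of a map to $G$ means a continuous lift to the space of germs of holomorphic functions on $G$. This space is Hausdorff, so two lifts of a map with connected domain coincide if they agree at one point.

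\begin{lemma}\label{lem:descent}
If $x\mapsto f_x$ is a lift of $\exp\colon\g_U\to G$, then the germ $f_0$ extends holomorphically to $G_U$.
\end{lemma}
\begin{proof}
Write $G=R\rtimes L$ with $R$ solvable and $L$ semisimple, both simply connected. Let $L_+$ be a Borel subgroup of $L$ and $j\colon P\to R\rtimes L_+$ the universal covering. We first lift
\[
\Psi\colon G\times P_U\to G,\qquad\Psi(g,b):=g\,j(b)\,g^{-1}.
\]
The roots of the solvable Lie algebra $\mathfrak p$ of $P$ integrate to homomorphisms $P\to\C$. Let $Y\subset P$ be the hypersurface where one of them takes a value in $\cR$. Over $P\setminus Y$ the exponential map is biholomorphic, by the usual induction along the lower central series of $[\mathfrak p,\mathfrak p]$. So we can define a lift on $G\times(P_U\setminus Y)$ by
\begin{equation}\label{eq:lift}
\tilde\Psi(g,\exp x):=f_{\Ad_gx}.
\end{equation}
Each irreducible component of $Y\cap P_U$ is the preimage of a convex open piece of a hyperplane in $P/[P,P]$, so it contains a point $\exp x$. Near $(1,\exp x)$ the germ $f_x$ provides a lift of $\Psi$. It agrees with $\tilde\Psi$ at some points, hence on the connected complement of $G\times Y$ in a small neighbourhood. Applying (H1) and (H3) to the Taylor series of the germs $\tilde\Psi(g,b)$ in left exponential coordinates, we extend $\tilde\Psi$ to a lift on $G\times P_U$. By continuity, (\ref{eq:lift}) holds for all $x\in\mathfrak p_U$.

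Let $L_c$ be a maximal compact subgroup of $L$, let $\mathfrak t$ be the Lie algebra of the torus $L_c\cap L_+$, and let $\mathfrak t_+\ni0$ be a closed alcove in $\mathfrak t$. The projection of $R\rtimes L_+$ onto its complex torus induces a homomorphism $\tau\colon P\to\mathfrak t\oplus i\mathfrak t\to\mathfrak t$. Put $P^+:=P_U\cap\tau^{-1}(\mathfrak t_+)$. The map
\begin{equation}\label{eq:proper}
\Psi\colon L_c\times P^+\to G_U
\end{equation}
is proper, since $L_c$ and $\mathfrak t_+$ are compact. By the Jordan decomposition, any element of $G_U$ can be written as $g=r\,s\exp z$, where $r\in R$, the element $s\in L$ is elliptic, and $z$ is a sum of a hyperbolic and a nilpotent element which commute with each other and with $s$. Conjugate $s$ into $\exp\mathfrak t_+$, and then conjugate $z$, within the centralizer of $s$, into the Lie algebra of $L_+$. As $L=L_cL_+$, this shows that (\ref{eq:proper}) is onto.

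It remains to see that $\tilde\Psi$ is constant on the fibre of (\ref{eq:proper}) over $g$, for then it descends to a continuous section over $G_U$. Join $1$ to $r$ by a path $r_t$ in $R\cap G_U$ and put $\gamma(t):=r_t\,s\exp(tz)$. Let $(c,b)$ be in the fibre. Since $L_+$ contains the Jordan components of its elements, $c^{-1}\gamma(t)c=j(b_t)$ for a path $b_t$ in $P_U$ with $b_1=b$ and $\tau(b_t)$ constant. The element $j(b_0)=c^{-1}sc$ of $L_+$ is elliptic, so $b_0=\exp x$ with $x$ conjugate to $\tau(b)$ under $L_+$. By (\ref{eq:lift}), $\tilde\Psi(c,b)$ is the continuation along $\gamma$ of $f_y$, where $y=\Ad_cx$ is $L$-conjugate into $\mathfrak t_+$ and $\exp y=s$. Since $L$ is simply connected, distinct points of $\mathfrak t_+$ have non-conjugate exponentials, and the centralizer of $s$ in $L$ is connected \cite{St68}. So all such $y$ form one connected orbit of this centralizer, and $f_y$ is constant on it.
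\end{proof}

\begin{proposition}\label{prop:two}
For $F\in\cF$, the germ $F(x*y)$ extends holomorphically to $\Omega'\times\Omega'$.
\end{proposition}
\begin{proof}
Fix $x,y\in V$ and let $G$ be the simply connected group of the Lie algebra $\g$ they generate. For $z\in\g\cap\Omega$, define a germ at $\exp z$ by $f_z(\exp z\exp z'):=F(z;z')$. The identity
\[
F(z+\delta;z')=F\bigl(z;\log(\exp(-z)\exp(z+\delta)\exp z')\bigr)
\]
for small $\delta,z'\in\g$ holds when $z$ is near $0$, hence for all $z\in\g\cap\Omega$. It says that $z\mapsto f_z$ is a lift. By Lemma~\ref{lem:descent}, $f_0$ extends to $\{g\in G\mid\|\ell(g)\|<1\}$. So $t\mapsto f_0(\exp tx\exp ty)$ continues $F(tx*ty)$ to all $t$ with $(tx,ty)\in\Omega'\times\Omega'$. Apply (H2).
\end{proof}

\subsection{The underlying manifold.}
We now build the loop modulo $Z$. Let $n:=\dim\bar V$, let $\xi_1,\dots,\xi_n$ correspond to a basis of $\bar V$, and let $\bar\omega$ be the form induced by $\omega$ on $\bar V$. By a \emph{model} we mean a complex $n$-manifold with a holomorphic frame $(\xi_u)_{u\in\bar V}$, together with a homomorphism from $\cF$ to its holomorphic functions, such that the homomorphism commutes with the $\xi_u$ and at each point some $F_1,\dots,F_n\in\cF$ are local coordinates. A neighbourhood of $0$ in $\bar V$ is a model, because $(\xi_u\Ad)(0)=\ad u$.

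Each point of a model defines an evaluation map $\cF\to\C$. If $\Delta:=\det(\xi_iF_j)$, the partial derivatives $\partial/\partial F_j$ are derivations of $\cF[\Delta^{-1}]$ that do not depend on the model. So the evaluation map at a point determines the Taylor series there of the frame and of all functions in $\cF$. Consequently, two models are uniquely isomorphic near any two points with the same evaluation map. The set of all evaluation maps is therefore a complex manifold, and it is Hausdorff since $\cF$ separates its points. Let $X$ be the component of the point $e$ given by $0\in\bar V$. It is itself a model, and it is paracompact because it carries a frame.

\begin{lemma}\label{lem:maps}
Let $W$ be a connected complex manifold and $f\colon(W,w_0)\to(\bar V,0)$ a holomorphic germ. Suppose that $f^*\bar\omega$ extends to a holomorphic form on $W$, that each $F\circ f$ with $F\in\cF$ extends to a holomorphic function $F_W$ on $W$, and that $\|\ell_W\|<1$. Then:
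\begin{enumerate}
\item[(a)] there is a hypersurface $Y\subset W$, possibly empty, such that $f$ continues analytically along all paths in $W\setminus Y$, taking regular values in $\Omega/Z$;
\item[(b)] $f$ extends to a holomorphic map $W\to X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Y$ be the set where the number of distinct eigenvalues of $\Ad_W$ is not maximal. The logarithm $\ad f$ of $\Ad_W$ continues along paths in $W\setminus Y$ by the functional calculus, and it stays in the subspace $\ad V\cong\bar V$. Its distinct eigenvalues have distinct exponentials, and one of them is $0$. So $f$ stays regular. It stays in $\Omega/Z$ because $\ell\circ f=\ell_W$.

(b) By (a) and (H3), the series $F_W(w;y):=\sum_m(\xi_y^mF)_W(w)/m!$ converge on a neighbourhood of $W\times\{0\}$ that does not depend on $F$.

Let $I_w$ be the space of all $u\in\bar V$ such that $(\xi_uF)_W(w)=0$ for every $F$. We claim that $I_w=0$. Along an analytic arc $w(t)$, let $c(t)$ be the value of $f^*\bar\omega$ on $\dot w$, and let $u(t)$ solve $\dot u=-T_W(c,u)$. Then
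\[
\frac{d}{dt}(\xi_uF)_W=\sum_ic^i\,(\xi_u\xi_iF)_W\qquad\text{for all }F\in\cF .
\]
If $u(0)\in I_{w(0)}$, all $t$-derivatives of these functions vanish at $0$, so $u(t)\in I_{w(t)}$. Thus $\dim I_w$ is constant, and $I_{w_0}=0$.

Given $w$, we can therefore choose $F_1,\dots,F_n$ with $\Delta_W(w)\neq0$. The map $F\mapsto F_W(w;\cdot)$ is a homomorphism to the functions on a small ball, on which the $F_j$ become coordinates. It respects the identities $dF=\sum_j(\partial F/\partial F_j)\,dF_j$, since this is so at nearby points outside $Y$. Hence the ball is a model, with frame $\sum_j(\xi_uF_j)\,\partial/\partial F_j$, and the evaluation map at its centre is $F\mapsto F_W(w)$. Map a neighbourhood of $w$ to the ball by matching the functions $F_j$. By the chain rule, the pull-back of any $F$ has the same Taylor series at $w$ as $F_W$. So $w\mapsto(F\mapsto F_W(w))$ is a holomorphic map to $X$.
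\end{proof}

\subsection{The multiplication.}
Let $X'$ be the component of $e$ in $\{p\in X\mid\|\ell(p)\|<1/2\}$. By (\ref{eq:Ad}) and Lemma~\ref{lem:maps}(b), $\iota$ extends to an involution of $X'$. Define $\End(V)$-valued germs $\Lambda_1,\Lambda_2$ on $\bar V\times\bar V$ by
\[
\omega_{x*y}\bigl(d(x*y)\bigr)=\Lambda_1(x,y)\,\omega_x(dx)+\Lambda_2(x,y)\,\omega_y(dy).
\]

\begin{proposition}\label{prop:mult}
The germs $\Lambda_1$ and $\Lambda_2$ extend holomorphically to $X'\times X'$, and $*$ extends to a holomorphic map $X'\times X'\to X$.
\end{proposition}
\begin{proof}
Let $H$ be $\Lambda_1$, $\Lambda_2$ or $F(x*y)$ with $F\in\cF$. We first check that $H$ extends
\begin{enumerate}
\item[(i)] to $\Omega'\times\Omega'$, as a germ on $V\times V$;
\item[(ii)] to neighbourhoods of $X'\times\{e\}$ and of $\{e\}\times X'$, as a germ on $X\times X$.
\end{enumerate}
For $F(x*y)$, (i) is Proposition~\ref{prop:two}, and the local flows of the $\xi_y$ on $X$ give the extension near $X'\times\{e\}$. If $x$ and $y$ are varied, then $c(t):=\omega(\delta(x*ty))$ satisfies the linear equation
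\[
\dot c=\delta y-T_{x*ty}(y,c),\qquad c(0)=\omega_x(\delta x).
\]
Solving it gives (i) for $\Lambda_1$, and extends both $\Lambda_i$ near $X'\times\{e\}$. The remaining assertions follow by symmetry: we have $x*y=\iota(\iota y*\iota x)$, whence
\[
\Lambda_2(x,y)=\Ad(x*y)^{-1}\Lambda_1(\iota y,\iota x)\Ad(y),\quad
\Lambda_1(x,y)=\Ad(x*y)^{-1}\Lambda_2(\iota y,\iota x)\Ad(x).
\]

Apply Lemma~\ref{lem:maps}(a) to $W=X'$ and the identity germ. We get a hypersurface $Y$ and a multivalued map $\log\colon X'\setminus Y\to\Omega'/Z$. For $p\notin Y$ the function $y\mapsto H(\log p,y)$ is holomorphic on $\Omega'$. Its germ at $0$ is prescribed by (ii), so it does not depend on the branch. Thus $H$ is holomorphic on $(X'\setminus Y)\times\Omega'$ and near $X'\times\{0\}$. By (H1), it extends to $X'\times\Omega'$. Next, for $q\notin Y$ the function $p\mapsto H(p,\log q)$ is holomorphic on $X'$, and its germ at $e$ is again prescribed by (ii). So $H$ is holomorphic on $X'\times(X'\setminus Y)$ and near $\{e\}\times X'$. By (H1), it extends to $X'\times X'$. Lemma~\ref{lem:maps}(b) now applies to $f(x,y)=x*y$, since $\ell(x*y)=\ell(x)+\ell(y)$.
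\end{proof}

\begin{theorem}[Lie's Third Theorem for diassociative loops]\label{thm:main}
A finite-dimensional binary Lie algebra $B$ over $\R$ or $\C$ is the tangent algebra of an analytic diassociative loop if and only if it satisfies \textup{(\ref{eq:crit})} for some exponential characters $\alpha_j$ and some finite $K\subset\Z\setminus\{0,1,2\}$. In that case the loop can be taken simply connected.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. Assume (\ref{eq:crit}). If $\F=\C$, put $X_\F:=X=X'$. If $\F=\R$, complex conjugation preserves $\cF$ and induces an antiholomorphic involution of $X$. Let $X_\F$ be the component of $e$ in its fixed set. This is a real-analytic $n$-manifold, contained in $X'$ because $\|\ell\|=0$ on it. In both cases $X_\F$ is stable under $*$ and $\iota$. These operations lift to its universal covering $\Sigma$, and by analyticity $e$ is a two-sided unit.

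Hopf's argument shows that $H^2(\Sigma;\F)=0$. Indeed, a non-zero class takes a value $a\ne0$ on some map $S^2\to\Sigma$. Under the $m$-fold product $(S^2)^m\to\Sigma$ of this map, the class pulls back to $a$ times the sum of the standard generators, whose $m$th power is not zero. This is impossible when $2m>\dim_\R\Sigma$.

Choose a linear projection $\pi$ of $B$ onto $Z_B:=Z\cap B$. Near $0$, the map $B\to B/Z_B$ is a principal $Z_B$-bundle with connection form $\pi\omega$. Its curvature $-\pi T(\bar\omega,\bar\omega)$ extends to a closed analytic $2$-form on $\Sigma$. On a good cover of $\Sigma$, take analytic primitives $\beta_i$ of this form and write $\beta_i-\beta_j=df_{ij}$. The constants $f_{ij}+f_{jk}+f_{ki}$ form a \v Cech cocycle, and since $H^2(\Sigma;\F)=0$ we may adjust the $f_{ij}$ to make it zero. We obtain an analytic principal $Z_B$-bundle $Q\to\Sigma$ with a connection of the given curvature. The manifold $Q$ is simply connected. Near a point $e$ over the unit it is identified with $(B,0)$ as a bundle with connection, and so $\omega$ extends to $Q$.

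Pull the bundle back along $Q\times Q\to\Sigma\times\Sigma\xrightarrow{*}\Sigma$. From its connection form subtract $\pi(\Lambda_1\omega_1+\Lambda_2\omega_2)$, where $\omega_i$ is $\omega$ on the $i$th factor. The local product of $B$ is a horizontal section near $(e,e)$, so by analyticity the new connection is flat, and this section extends to $Q\times Q$. It is an analytic product $Q\times Q\to Q$. In the same way, using $\iota^*\omega=-\Ad\,\omega$, the inversion extends to $Q$.

Every identity in the product and the inversion that holds near $e$ holds on $Q$. In particular $e$ is a unit and $x^{-1}(xy)=y=(yx)x^{-1}$, so $Q$ is a loop with analytic divisions. Any three words in two letters and their inverses associate, so $Q$ is diassociative.
\end{proof}

\begin{corollary}\label{cor:equiv}
Taking the tangent algebra is an equivalence between the category of simply connected analytic diassociative loops and the category of finite-dimensional binary Lie algebras that satisfy an identity of the form \textup{(\ref{eq:crit})}.
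\end{corollary}
\begin{proof}
Give each loop the analytic linear connection for which the $\xi_u$ are parallel. Its geodesics are the curves $g\exp(tu)$, so it is complete. A homomorphism of tangent algebras preserves $*$, and hence defines an affine map near the unit. An affine map from a connected open subset of a simply connected analytic manifold to a complete one extends uniquely to the whole manifold \cite[Ch.~VI, Theorem~6.1]{KN63}. By analyticity, the extension is a homomorphism.
\end{proof}

\section{Moufang loops and other examples}

A Malcev algebra satisfies $J(x,u,[x,v])=[J(x,u,v),x]$, which is (\ref{eq:crit}) with $r=0$ and $K=\{-1\}$. Its local loop is Moufang \cite{Ku71}, and the Moufang identity persists on $Q$. Theorem~\ref{thm:main} and Corollary~\ref{cor:equiv} thus contain the theorems of Kerdman and Nagy. The opposite extreme is $K=\emptyset$. By Lemma~\ref{lem:roots} and the Cayley-Hamilton theorem we obtain the following.

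\begin{corollary}
A real binary Lie algebra in which no $\ad x$ has a non-zero imaginary eigenvalue is the tangent algebra of an analytic diassociative loop.
\end{corollary}

\begin{example}\label{ex:family}
For $\nu\in\C$, let $B(\nu):=\R h\oplus\C^2\oplus\C$ be the real anticommutative algebra whose only non-zero products are given by
\[
[h,u]=iu,\qquad[h,w]=\nu w,\qquad[u,v]=\det(u,v)\in\C\qquad(u,v\in\C^2,\ w\in\C).
\]
Any two elements lie either in the Lie algebra $\C^2\oplus\C$, or in a subalgebra with an abelian ideal $\C v\oplus\C$ of codimension one. So $B(\nu)$ is binary Lie. For $x\in h+(\C^2\oplus\C)$, the map $J_x$ vanishes if an argument is in $\R x\oplus\C$, and $J_x(u,v)=(\nu-2i)\det(u,v)$. Hence $C_xJ_x=iJ_x$ and $A_xJ_x=\nu J_x$, where the scalars act on the summand $\C$. The factors $C_x-\alpha_j(x)$ act invertibly, since $\alpha_j(x)\ne\pm i$. Therefore $B(\nu)$ has a global loop if and only if
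\[
\nu\in i\Z\setminus\{0,i\}.
\]
The loop is a group for $\nu=2i$ and a Moufang loop for $\nu=-i$. For all other admissible $\nu$ it is not Moufang.\qed
\end{example}

\begin{example}
Unlike for Lie algebras, a central extension can destroy integrability. Let $\R^7$ with the cross product be the tangent algebra of the sphere of unit octonions. Let $c\ne0$ be a $2$-form in the $14$-dimensional $G_2$-summand of $\bigwedge^2\R^7$, and let $B:=\R^7\oplus\R$ be the central extension with $[u,v]=u\times v+c(u,v)$. That summand does not occur in $\bigwedge^3\R^7$, so $J$ has no central component, and $B$ is binary Lie. For $x\in\R^7$ the Malcev identity in $\R^7$ gives
\[
b:=(A_x+C_x)J_x=c\bigl(x,J_x(\cdot,\cdot)\bigr).
\]
The values of $J_x$ span $x^\perp$ when $x\neq0$, so $b\ne0$ for a suitable $x$. Since $A_xb=0$ and $C_x^2b=-|x|^2b$, all the factors in (\ref{eq:crit}) act invertibly on the span of $b$ and $C_xb$. Thus $B$ is not the tangent algebra of any analytic diassociative loop.\qed
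\end{example}

\end{document}
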